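# Finite-Size Laws for the Simultaneous Distribution of Information and Work

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of quantum systems can carry a message and also fuel an information heat engine. Diaz de la Cruz and Martin-Delgado related the two uses by an equation valid for infinitely long streams of systems with degenerate energy levels. We study the optimal probability of decoding the message and charging a battery in the same run, for $n$ systems with an arbitrary Hamiltonian. It is asymptotically a bivariate Gaussian probability, although the two underlying observables need not commute. The error of this approximation is $O(\ln n/\sqrt n)$ whenever the covariance is nonsingular. Beyond the limitation the probability decays exponentially, and we find the exact exponent as a single-copy formula with two Rényi parameters. A formula of the same kind is proved for every noisy quantum channel assisted by entanglement that is thermal on the receiver's side. These limits bind all Gibbs-preserving receivers and are attained by thermal operations.

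## I. Introduction and antecedents

Szilard's engine [1] and Landauer's principle [2] fix the exchange rate between information and work at $k_BT\ln2$ per bit. The coding theorem of Holevo, Schumacher and Westmoreland [3] fixes the number of bits that an alphabet of quantum states can convey. In 2016 Diaz de la Cruz and Martin-Delgado [4] joined both lines. They showed that messengers with $\mathcal M$ qubits and mean entropy $\langle S_a\rangle$ can deliver $\mathcal C$ bits and a work $\mathcal E$ per letter at the same time, with

$$\frac{\mathcal E}{k_BT\ln 2}+\mathcal C+\langle S_a\rangle=\mathcal M .$$

Their result is asymptotic, concerns average work and neglects the Hamiltonian of the messengers.

Each use, taken alone, is now understood much more precisely. For communication, the $\sqrt n$ correction is known [5]. So is the *strong converse exponent*, the rate at which the success probability decays above capacity, both for fixed letter frequencies [6] and with entanglement assistance [7,8]. For work, the theory of thermal operations [9] has provided the asymptotic yield [10], its $\sqrt n$ correction [11] and, in 2026, the error and strong converse exponents [12]. The yield of a channel was studied in [13].

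Other works combine the two subjects in different ways. Refs. [14] compare information capacity with thermodynamic resources. Refs. [15] maximize a communication rate subject to a minimum mean received energy. To our knowledge, neither a second-order law nor an exact exponent is known for a receiver that must both decode and extract work.

The separate results do not determine such laws, because the two kinds of failure are correlated. In classical problems this is described by the joint distribution of two log-likelihood ratios [16]. Here the two ratios are noncommuting operators. In this contribution we replace them by commuting observables that control the task up to logarithmic terms, and we find their joint fluctuations.

Several tools are borrowed. Permutation-invariant universal states come from Hayashi's universal coding and its later applications [17]. The greedy projective decoder follows Winter [18], and the use of types above capacity follows Dueck and Körner [19]. Nested Rényi expressions related to ours appear in [20], with other reference states and for other tasks.

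Section II describes the receiver and Section III states the results. Section IV derives the limitations and Section V gives a protocol. Sections VI, VII and VIII show that both sides match in the three cases considered. Section IX collects the conclusions.

## II. Short description of a receiver that decodes and extracts work

From now on logarithms are natural and all systems are finite-dimensional. Bob has a bath at temperature $T$ and three systems:

1. the received system, whose Gibbs state is $\Gamma>0$;
2. a memory with $K$ degenerate levels, initially maximally mixed;
3. a battery with levels $|0\rangle,|1\rangle$ of energies $0$ and $W=k_BT\,w$, initially in $|0\rangle$.

Alice draws a message $m$ uniformly from $K$ possibilities and delivers a state $\rho_m$. The run *succeeds* if the memory ends in $|m\rangle$ and the battery in $|1\rangle$. The memory starts in equilibrium, so $W$ is net of its Landauer cost. Negative values of $W$ are allowed.

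A *thermal operation* appends a Gibbs state of a bath, applies an energy-conserving unitary and discards the bath. A *Gibbs-preserving operation* is any channel that fixes the joint Gibbs state of Bob's three systems. The second class contains the first.

Let $\operatorname{Tr}T_m\rho$ be the probability of the outcome $(m,1)$ when $\rho$ is received. The success probability is

$$P=\frac1K\sum_m\operatorname{Tr}T_m\rho_m . \tag{1}$$

Every Gibbs-preserving receiver satisfies

$$T_m\ge0,\qquad \sum_mT_m\le 1,\qquad \operatorname{Tr}\Gamma T_m\le \frac{e^{-w}}K . \tag{2}$$

Indeed, $|0\rangle\langle0|$ is at most $1+e^{-w}$ times the Gibbs state of the battery, and the equilibrium probability of $(m,1)$ is $e^{-w}/[K(1+e^{-w})]$.

Conversely, suppose that operators obeying (2) are diagonal in a common energy eigenbasis, with entries $T_m(i)$, and let $\Gamma_i$ be the Gibbs weights. Label the states of system, memory and battery by triples, and define the transition probabilities

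$$(i,m',0)\to(j,m,1):\ \ T_m(i)\,\Gamma_j,\qquad\quad (j,m,1)\to(i,m',0):\ \ e^{w}\,T_m(i)\,\Gamma_i .$$

By (2), the total probability of leaving any state is at most one. Assign the remainder to staying there. The resulting stochastic matrix obeys detailed balance.

Dephasing in an energy eigenbasis is a thermal operation. Moreover, every stochastic matrix that fixes the Gibbs distribution is a limit of thermal operations acting on diagonal states [9]. Hence these $T_m$ are realized by thermal operations to any accuracy.

## III. Scenario for the distribution of messages and energy

Each messenger has dimension $d$, Hamiltonian $H$ and Gibbs state $\gamma$. Messengers do not interact, so $\Gamma=\gamma^{\otimes n}$. As in [4], a source supplies letters $\rho_a$, $a=1,\dots,\mathcal N$, with frequencies $p_a>0$, and Alice chooses their order. We take the $p_a$ rational and consider those $n$ for which all $np_a$ are integers. A codeword is then a state $\rho_{\mathbf a}=\bigotimes_i\rho_{a_i}$ containing each letter $np_a$ times.

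Let $P_n(K,w)$ be the supremum of (1) over codes and receivers. **Every statement below holds for both classes of receivers.**

With $\bar\rho=\sum_ap_a\rho_a$, the Holevo information and the mean free energy in excess of equilibrium are

$$\chi=\sum_ap_aD(\rho_a\|\bar\rho),\qquad F=\sum_ap_aD(\rho_a\|\gamma)=\chi+D(\bar\rho\|\gamma). \tag{3}$$

Put $\ell_a^1=\ln\rho_a-\ln\bar\rho$ and $\ell_a^2=\ln\rho_a-\ln\gamma$, where logarithms vanish on kernels, and define

$$V_{jk}=\sum_ap_a\left[\operatorname{Re}\operatorname{Tr}\rho_a\ell^j_a\ell^k_a-\operatorname{Tr}(\rho_a\ell_a^j)\operatorname{Tr}(\rho_a\ell_a^k)\right]. \tag{4}$$

Let $\Phi_V(x,y)=\Pr\{\zeta_1\ge x,\ \zeta_2\ge y\}$, where $(\zeta_1,\zeta_2)$ is a centered Gaussian vector with covariance $V$.

**(i) Gaussian law.** *If $V$ is nonsingular, there is a constant $C$, depending only on the alphabet and $\gamma$, such that for all $n\ge2$, $K$ and $w$,*

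$$\left|P_n(K,w)-\Phi_V\!\left(\frac{\ln K-n\chi}{\sqrt n},\ \frac{\ln K+w-nF}{\sqrt n}\right)\right|\le C\,\frac{\ln n}{\sqrt n}. \tag{5}$$

*For any $V$, if the two arguments converge to a continuity point $(x,y)$ of $\Phi_V$, then $P_n\to\Phi_V(x,y)$.*

The exponents involve two parameters. Throughout,

$$s,t>0,\qquad u=s+t<1,\qquad \alpha=\frac1{1-u},$$

and $\|\cdot\|_\alpha$ is the Schatten norm. Infima over $\sigma$ run over positive definite states of one messenger.

**(ii) Exact exponent.** *Define*

$$\psi(s,t)=\inf_\sigma\sum_ap_a\ln\left\|\sigma^{-s/2}\gamma^{-t/2}\rho_a\gamma^{-t/2}\sigma^{-s/2}\right\|_\alpha . \tag{6}$$

*For every $R\ge0$ and every real $\omega$,*

$$\lim_{n\to\infty}-\frac1n\ln P_n\!\left(\lceil e^{nR}\rceil,n\omega\right)=\sup_{s,t}\,\{(s+t)R+t\omega-\psi(s,t)\}. \tag{7}$$

Ref. [4] also distributes work through Bell pairs, each half of which is useless alone. We extend this scenario to any channel $\Lambda$ whose output is a messenger. Alice and Bob may share any state. Bob's share may have any Hamiltonian, but its reduced state must be the Gibbs state, so that it yields no work by itself. Alice encodes $m$ by an arbitrary channel from her share to $n$ inputs of $\Lambda$.

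**(iii) Exact exponent with entanglement.** *Let $J=\sum_{ij}|i\rangle\langle j|\otimes\Lambda(|i\rangle\langle j|)$ and $J_t=(1\otimes\gamma^{-t/2})J(1\otimes\gamma^{-t/2})$. The optimal success probability in this scenario obeys (7) with $\psi$ replaced by*

$$\psi_{\rm ea}(s,t)=\inf_\sigma\max_\mu\ \ln\left\|J_t^{1/2}\left(\mu^{1-u}\otimes\sigma^{-s}\right)J_t^{1/2}\right\|_\alpha , \tag{8}$$

*where $\mu$ runs over the states of one input.*

The edge $t=0$ of the parameter triangle gives the Rényi quantities for communication alone [6,8]. The edge $s=0$ of (6) gives the sandwiched divergences that govern work alone [12]. The interior couples the two tasks.

## IV. Mutual limitation at finite length

### A. Two commuting observables

Let $G$ be a finite group of unitaries. Let $P_\lambda$ be its isotypic projectors and $d_\lambda$ the dimensions of the corresponding irreducible representations. Define

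$$\Theta_G=\sum_\lambda P_\lambda/d_\lambda . \tag{9}$$

We use the following standard properties [17].

1. $\Theta_G$ commutes with $G$ and with every $G$-invariant operator.
2. Every $G$-invariant state is at most $\Theta_G$. Indeed, by Schur's lemma it has the form $\bigoplus_\lambda\tau_\lambda\otimes1_{d_\lambda}$ with $d_\lambda\operatorname{Tr}\tau_\lambda\le1$.
3. $\Theta_{G_1\times G_2}=\Theta_{G_1}\otimes\Theta_{G_2}$.
4. For the permutations of $n$ systems of dimension $d$, one has $d^{-n}\le\Theta_G\le1$. The trace of $\Theta_G$ is the sum of the multiplicities and is at most $(n+1)^{d^2}$.

A *design* consists of a state $\rho$ of the received system and two finite unitary groups $G,G'$ such that:

- $G$ commutes with $\Gamma$, and Alice can deliver $U\rho U^\dagger$ for any $U\in G$;
- $G'$ leaves $\rho$, $\Gamma$ and $\Theta_G$ invariant.

The operators $\Theta_{G'},\Theta_G,\Gamma$ then commute, and $\Theta_{G'}$ also commutes with $\rho$. Therefore

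$$X=\ln\Theta_{G'}-\ln\Theta_G,\qquad Y=\ln\Theta_{G'}-\ln\Gamma \tag{10}$$

have a joint distribution in the state $\rho$. Write $Q(x,y)=\Pr\{X\ge x,Y\ge y\}$, and let $v$ be an upper bound on $\operatorname{Tr}\Theta_{G'}$. A tensor product of designs is a design, in which the pairs $(X,Y)$ add as independent variables and the bounds $v$ multiply.

The *letter design* has $\rho=\rho_{\mathbf a}$, with $G$ the group of all permutations and $G'$ the stabilizer of $\mathbf a$. We write $\Theta=\Theta_G$ and $\Theta_{\mathbf a}=\Theta_{G'}$. The function $Q$ is the same for all codewords.

For this design we take $v=(n+1)^{\mathcal Nd^2}$, which also bounds $\operatorname{Tr}\Theta$. We shall use that $n$ independent letters drawn from $p$ have exactly the frequencies $p$ with probability at least $(n+1)^{-\mathcal N}\ge1/v$.

### B. Limitation near the boundary

Set $\delta=\ln(2nv)$. For the codeword $\mathbf a$ of message $m$, let $\Pi_m$ project on $\{X\ge\ln K-\delta,\ Y\ge\ln K+w-\delta\}$. On its complement one of the two inequalities fails, so property 2 gives

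$$\Pi_m^\perp\rho_m\Pi_m^\perp\le\Pi_m^\perp\Theta_{\mathbf a}\le e^{-\delta}K\,(\Theta+e^w\Gamma).$$

By (2),

$$\frac1K\sum_m\operatorname{Tr}T_m\Pi_m^\perp\rho_m\Pi_m^\perp\le e^{-\delta}(v+1)\le \frac1n .$$

Now split $T_m^{1/2}\rho_m^{1/2}=T_m^{1/2}\Pi_m\rho_m^{1/2}+T_m^{1/2}\Pi_m^\perp\rho_m^{1/2}$. The triangle inequality for the Hilbert–Schmidt norm on the direct sum over $m$ gives $\sqrt P\le\sqrt Q+n^{-1/2}$. Thus

$$P_n(K,w)\le Q(\ln K-\delta,\ \ln K+w-\delta)+3/\sqrt n . \tag{11}$$

### C. Limitation far from the boundary

For arbitrary states $\rho_m$ and any positive definite state $\Sigma$ of the received system, we claim that

$$P\le K^{-u}e^{-tw}\max_m\left\|\Sigma^{-s/2}\Gamma^{-t/2}\rho_m\Gamma^{-t/2}\Sigma^{-s/2}\right\|_\alpha . \tag{12}$$

Besides Hölder's inequality, we need two results for positive matrices and $r\ge1$ [21]:

1. McCarthy's inequality, $\sum_m\operatorname{Tr}C_m^r\le\operatorname{Tr}(\sum_mC_m)^r$;
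2. the Araki–Lieb–Thirring inequality, $\operatorname{Tr}(B^{1/2}CB^{1/2})^r\le\operatorname{Tr}B^rC^r$.

Put $C_m=\Sigma^{s/2}\Gamma^{t/2}T_m\Gamma^{t/2}\Sigma^{s/2}$ and $\mathsf T=\sum_mT_m$. By Hölder's inequality, $\operatorname{Tr}T_m\rho_m$ is at most $\|C_m\|_{1/u}$ times the norm in (12). Furthermore,

$$\frac1K\sum_m\|C_m\|_{1/u}\le\Big(\frac1K\sum_m\operatorname{Tr}C_m^{1/u}\Big)^{u}\le K^{-u}\Big\|\sum_mC_m\Big\|_{1/u}\le K^{-u}\big\|\Gamma^{t/2}\mathsf T\Gamma^{t/2}\big\|_{1/t}.$$

These steps use concavity, McCarthy's inequality and Hölder's inequality with $\|\Sigma^{s/2}\|_{2/s}=1$. The last norm is at most $(\operatorname{Tr}\Gamma\mathsf T^{1/t})^t\le(\operatorname{Tr}\Gamma\mathsf T)^t\le e^{-tw}$. This proves (12).

Choosing $\Sigma=\sigma^{\otimes n}$ shows that the exponent is at least the right side of (7).

## V. Simultaneous supply by thermal operations

We now show that, for any design, any real $x,y$ and any integer $K_0\ge1$, thermal operations achieve

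$$P\ge Q(x,y)\left[1-2(K_0-1)ve^{-x}\right]c,\qquad c=\min\left\{\frac1{\lceil K/K_0\rceil},\ \frac{e^{y-w}}{vK}\right\}. \tag{13}$$

Let $\Pi$ project on $\{X\ge x,Y\ge y\}$, and assume $q=Q(x,y)>0$. From (10),

$$\operatorname{Tr}\Theta_G\Pi\le ve^{-x},\qquad\operatorname{Tr}\Gamma\Pi\le ve^{-y}.$$

Call the joint eigenspaces of $\Theta_G$ and $\Gamma$ *sectors*, and let $\hat\rho$ be $\rho$ with the coherences between sectors removed. It commutes with $\Theta_{G'},\Theta_G,\Gamma$, and hence with $\Pi$. Consequently $\hat\rho\ge q\tau$, where $\tau=\Pi\hat\rho\Pi/q$ is a state.

We choose $U_1,\dots,U_{K_0}\in G$ and orthogonal projectors $D_1,\dots,D_{K_0}$ one after another. A subscript $j$ on $\rho,\tau,\Pi$ denotes conjugation by $U_j$. Let $B_j=D_1+\dots+D_{j-1}$. The average of $U\tau U^\dagger$ over $G$ is an invariant state, so by property 2 we can pick $U_j$ with

$$\operatorname{Tr}\tau_jB_j\le\operatorname{Tr}\Theta_GB_j .$$

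Define $D_j$ as the projector on the range of $(1-B_j)\Pi_j$.

All these projectors preserve the sectors. In each sector the rank of $D_j$ is at most that of $\Pi$. It follows that

$$\operatorname{Tr}\Theta_GD_j\le ve^{-x},\qquad\operatorname{Tr}\Gamma D_j\le ve^{-y},\qquad \operatorname{Tr}\tau_jB_j\le(K_0-1)ve^{-x}.$$

Since $D_j\ge(1-B_j)\Pi_j(1-B_j)$ and $\Pi_j\tau_j=\tau_j$, the Cauchy–Schwarz inequality gives

$$\operatorname{Tr}\tau_jD_j\ge\big\|\Pi_j(1-B_j)\tau_j^{1/2}\big\|_2^2\ge(1-\operatorname{Tr}\tau_jB_j)^2\ge1-2(K_0-1)ve^{-x}.$$

As $D_j$ preserves the sectors, we also have $\operatorname{Tr}\rho_jD_j\ge q\operatorname{Tr}\tau_jD_j$.

Assign to each message an index $j(m)$, using no index more than $\lceil K/K_0\rceil$ times. Alice sends $\rho_{j(m)}$ and Bob uses $T_m=cD_{j(m)}$. These operators obey (2) and are diagonal in a common energy eigenbasis. Section II therefore applies, and (13) follows.

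Two choices of parameters will be needed. For the letter design, $K_0=K$ gives

$$P_n(K,w)\ge Q(\ln K+\delta,\ \ln K+w+\delta)-1/n . \tag{14}$$

For any design, $K_0=\lceil e^x/(4v)\rceil$ gives

$$P\ge\frac{Q(x,y)}{16v}\min\left\{1,\ \frac{e^x}K,\ \frac{e^{y-w}}K\right\}. \tag{15}$$

## VI. Joint fluctuations of information and work

By (11) and (14), statement (i) reduces to a normal approximation for $(X,Y)$ in the letter design. In this section $C$ and $c$ denote positive constants independent of $n,x,y$.

### A. Comparison with sums of single-letter observables

We work in the Hilbert–Schmidt space of matrices, with the unit vector $\Psi=\rho_{\mathbf a}^{1/2}$. The operators $\Theta_{\mathbf a},\Theta,\Gamma$ and $B=\sum_i(\ln\bar\rho)_i$ act by left multiplication. Let $A$ be right multiplication by $\sum_i(\ln\rho_{a_i})_i$, which commutes with all of them. Define

$$X_1=A-\ln\Theta,\qquad Y_1=A-\ln\Gamma,\qquad X_0=A-B .$$

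The observables $X,Y,X_1,Y_1$ commute. So do $X_0$ and $X_1$, because $B$ is permutation invariant. The pair $X_0,Y_1$ need not commute, but each of them is a sum of $n$ independent bounded terms. Their means are $n\chi,nF$ and their variances are $nV_{11},nV_{22}$.

With $L=\ln(nv^2)$ we have

$$\Pr\{|\ln\Theta_{\mathbf a}-A|>L\}\le\frac1n,\qquad\Pr\{|\ln\Theta-B|>L\}\le\frac1n. \tag{16}$$

For the first bound, $\rho_{\mathbf a}$ commutes with $\Theta_{\mathbf a}$ and is dominated by it. The difference is thus nonnegative almost surely, and it exceeds $L$ with probability at most $e^{-L}\operatorname{Tr}\Theta_{\mathbf a}$.

The second event is permutation invariant, so its probability is at most $v$ times its probability in $\bar\rho^{\otimes n}$. The same argument, applied to $\bar\rho^{\otimes n}\le\Theta$, bounds it by $v^2e^{-L}$.

Since $X-X_1=Y-Y_1=\ln\Theta_{\mathbf a}-A$, we may replace $Q$ by $Q_1(x,y)=\Pr\{X_1\ge x,Y_1\ge y\}$. This costs a shift $L$ in the arguments and an error $1/n$.

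### B. Cancellation of the commutator

Consider the Kirkwood–Dirac quasiprobability of $X_0$ and $Y_1$. It is the finitely supported complex measure whose values on quadrants are

$$Q_0(x,y)=\langle\Psi|\,1\{Y_1\ge y\}\,1\{X_0\ge x\}\,|\Psi\rangle .$$

Its Fourier transform $\langle\Psi|e^{i\kappa_2Y_1}e^{i\kappa_1X_0}|\Psi\rangle$ factorizes over the letters. Expand the logarithm of each factor to second order. The real parts of the resulting covariances add up to $nV$. The imaginary part of the mixed covariance is $n/(2i)$ times

$$\sum_ap_a\operatorname{Tr}\rho_a[\ell_a^2,\ell_a^1]=\sum_ap_a\operatorname{Tr}\rho_a[\ln\gamma,\ln\bar\rho]=\operatorname{Tr}\bar\rho\,[\ln\gamma,\ln\bar\rho]=0 . \tag{17}$$

The commutator may be nonzero for each letter, but it cancels over every codeword. After subtracting the means, the transform is therefore

$$\exp\left[-\tfrac n2\,\kappa^{\mathsf T}V\kappa+O(n|\kappa|^3)\right],\qquad|\kappa|\le\eta, \tag{18}$$

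for a fixed $\eta>0$.

By (16), $\|(e^{i\kappa_1X_1}-e^{i\kappa_1X_0})\Psi\|\le|\kappa_1|L+2/\sqrt n$, which tends to zero for $\kappa=O(n^{-1/2})$. Lévy's continuity theorem now shows that $(X-n\chi,Y-nF)/\sqrt n$ converges in distribution to $(\zeta_1,\zeta_2)$. Together with (11) and (14), this proves the last sentence of (i).

### C. The error term

Assume that $V$ is nonsingular. The Berry–Esseen theorem applies to $X_0$ and to $Y_1$. Using (16) as well, for every interval $I$,

$$\Pr\{X_1\in I\}+\Pr\{Y_1\in I\}\le C(|I|+L)/\sqrt n . \tag{19}$$

Let $S=1\{|X_1-x|\le L\}$ and $\Delta=1\{X_1\ge x\}-1\{X_0\ge x\}$. Then $\|(1-S)\Delta\Psi\|\le n^{-1/2}$ by (16). The projector $S$ commutes with both $\Delta$ and $Y_1$, so

$$|Q_1-Q_0|\le\big|\langle S\Psi|\,1\{Y_1\ge y\}\,\Delta\,|S\Psi\rangle\big|+n^{-1/2}\le\|S\Psi\|^2+n^{-1/2}\le CL/\sqrt n \tag{20}$$

uniformly in $x,y$.

It remains to compare $Q_0$ with the Gaussian law of mean $(n\chi,nF)$ and covariance $nV$. Reducing $\eta$ if necessary, (18) shows that their transforms differ by at most $Cn|\kappa|^3e^{-cn|\kappa|^2}$ for $|\kappa|\le\eta$.

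Fix a probability density $h$ on the line with finite first moment and Fourier transform supported in $[-\eta/2,\eta/2]$. Convolve all measures with $h\otimes h$. By (19) this changes $Q_1$ by $O(L/\sqrt n)$. It changes the Gaussian quadrant probabilities by $O(1/\sqrt n)$, and it preserves (20).

On a rectangle whose sides are at most $b=O(n)$, Fourier inversion bounds the difference between the smoothed quasiprobability and the smoothed Gaussian by

$$C\int n|\kappa|^3e^{-cn|\kappa|^2}\prod_{j=1}^2\min\{b,2/|\kappa_j|\}\,d^2\kappa=O\!\left(\frac{\ln n}{\sqrt n}\right).$$

To evaluate the integral, use $|\kappa|^3\le C(|\kappa_1|^3+|\kappa_2|^3)$. In each term, the coordinate carrying the cube contributes $O(n^{-1/2})$ and the other contributes $O(\ln n)$.

The measure of a half-open rectangle is a signed sum of four quadrant values. Hence the law of $(X_1,Y_1)$ is within $O(L/\sqrt n)$ of the Gaussian on all such rectangles. The same holds on quadrants, since $|X_1|,|Y_1|\le Cn$ and the Gaussian mass outside a square of side $O(n)$ is exponentially small.

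Finally, $\Phi_V$ is Lipschitz and $L,\delta=O(\ln n)$. Eqs. (11) and (14) therefore give (5).

### D. Consequences

Since $X/n\to\chi$ and $Y/n\to F$ in probability, the success probability at fixed rates tends to one if

$$R<\chi\qquad\text{and}\qquad R+\omega<F. \tag{21}$$

It tends to zero if either inequality is strictly reversed. For $H=0$, the line $R+\omega=F$ is the equation of [4].

Now let $V$ be nonsingular, fix a failure probability $\epsilon\in(0,1)$, and take $\ln K=n\chi+x\sqrt n+O(1)$ with $\Pr\{\zeta_1\ge x\}>1-\epsilon$. Define $y(x)$ by $\Phi_V(x,y(x))=1-\epsilon$. By (5), the optimal work satisfies

$$\frac{W}{nk_BT}+\frac{\ln K}n=F+\frac{y(x)}{\sqrt n}+O\!\left(\frac{\ln n}n\right). \tag{22}$$

The function $y$ is strictly decreasing, and it tends to $-\infty$ at the largest admissible $x$. Thus, in the $\sqrt n$ window around the Holevo bound, additional bits cost strictly more than $k_BT\ln2$ each.

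As an example, take the equiprobable qubit letters $\cos\frac\theta2|0\rangle\pm\sin\frac\theta2|1\rangle$ with $0<\theta<\pi/2$. Let $H$ be a positive multiple of $-(\sigma_z\cos\varphi+\sigma_y\sin\varphi)$. Up to a constant, $\ell_a^1$ is a positive multiple of $-\sigma_z$, and the correlation coefficient of $V$ is

$$\varrho=\frac{\sin\theta\cos\varphi}{\sqrt{1-\cos^2\theta\cos^2\varphi}} .$$

At the corner of (21), that is, for $x=y=0$, the optimal success probability tends to $\frac14+\frac1{2\pi}\arcsin\varrho$. Rotating the field takes it through all values from $0$ to $1/2$, although each of the two Gaussian marginals gives $1/2$ throughout.

## VII. Exponential cost of exceeding the limitation

We next prove that the bound of Section IV C is attained.

### A. Coding over blocks

Consider finitely many designs, labelled by $i$, each using $k$ messengers and having $\operatorname{Tr}\Theta_{G'}\le v_k$. Let $q_i(z)$ be the distribution of $z=(X,Y)$ in design $i$, and let $\mathbb E_i$ be its expectation. We claim that

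$$\limsup_n-\frac1n\ln P_n\le\frac{\ln v_k}k+\sup_{s,t}\left\{uR+t\omega-\frac1k\max_i\ln\mathbb E_i\,e^{sX+tY}\right\}. \tag{23}$$

Choose a distribution $r(i,z)$ supported where $q_i(z)>0$. Use $N=\lfloor n/k\rfloor$ blocks, of which $Nr(i)+O(1)$ follow design $i$. Bob ignores the remaining messengers.

By the method of types, the empirical distribution of the blocks is a given rounding of $r$ with probability at least $e^{-N\mathcal D(r)-o(N)}$, where

$$\mathcal D(r)=\sum_{i,z}r(i,z)\ln\frac{r(z|i)}{q_i(z)} .$$

On that event, the totals of $X$ and $Y$ are $N\mathbb E_rX+O(1)$ and $N\mathbb E_rY+O(1)$. Applying (15) to the product design, we find that $k$ times the left side of (23) is at most

$$\ln v_k+\mathcal D(r)+\max\{0,\ kR-\mathbb E_rX,\ k(R+\omega)-\mathbb E_rY\}.$$

The last term is the maximum of $k(uR+t\omega)-\mathbb E_r(sX+tY)$ over the closed triangle of parameters. Since $\mathcal D$ is convex, the minimax theorem lets us minimize over $r$ first. The Gibbs variational principle gives

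$$\min_r\,[\mathcal D(r)-\mathbb E_r(sX+tY)]=-\max_i\ln\mathbb E_i\,e^{sX+tY}.$$

By continuity the open triangle suffices, and (23) follows.

### B. Reduction to a single letter

For the letter design of length $k$, we will show that

$$\ln\mathbb E\,e^{sX+tY}\ge k\,\psi(s,t)-2\ln v_k . \tag{24}$$

Fix $s,t$. Let $\tilde\rho_a=\gamma^{-t/2}\rho_a\gamma^{-t/2}$, and let $\mathcal L$ be the span of their supports. For a positive definite state $\sigma$ on $\mathcal L$, put

$$M_a=\tilde\rho_a^{1/2}\sigma^{-s}\tilde\rho_a^{1/2},\qquad\nu_a=\|M_a\|_\alpha,\qquad f(\sigma)=\sum_ap_a\ln\nu_a .$$

Each $\nu_a$ is bounded away from zero, and at least one diverges as $\sigma$ becomes singular. Hence $f$ has a minimizer, which we call $\sigma$. Extending it by small eigenvalues outside $\mathcal L$ shows that $\psi(s,t)\le f(\sigma)$.

Define the states $\tau_a=(M_a/\nu_a)^\alpha$ and the positive operators $Z_a=\tilde\rho_a^{1/2}\tau_a^u\tilde\rho_a^{1/2}/\nu_a$. Since $\alpha u=\alpha-1$,

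$$\operatorname{Tr}\sigma^{-s}Z_a=1,\qquad df=\sum_ap_a\operatorname{Tr}Z_a\,d(\sigma^{-s}).$$

Stationarity under the constraint $\operatorname{Tr}\sigma=1$ makes $\sum_ap_aZ_a$ proportional to $\sigma^{1+s}$. The first identity fixes the constant, so

$$\sum_ap_aZ_a=\sigma^{1+s}. \tag{25}$$

Bold subscripts will denote tensor products along the codeword. The operator $\Theta_{\mathbf a}$ commutes with $\tilde\rho_{\mathbf a}$ and dominates $\tau_{\mathbf a}$. Because the $u$-th power is operator monotone,

$$\mathbb E\,e^{sX+tY}=\operatorname{Tr}\Theta^{-s}\tilde\rho_{\mathbf a}^{1/2}\Theta_{\mathbf a}^u\tilde\rho_{\mathbf a}^{1/2}\ge e^{kf(\sigma)}\operatorname{Tr}\Theta^{-s}Z_{\mathbf a}. \tag{26}$$

To bound the last trace, let $O_a=\sigma^{-s}Z_a\sigma^{-s}$. The Cauchy–Schwarz inequality gives

$$1=\left[\operatorname{Tr}(\sigma^{-s})^{\otimes k}Z_{\mathbf a}\right]^2\le\operatorname{Tr}(\Theta^sO_{\mathbf a})\,\operatorname{Tr}(\Theta^{-s}Z_{\mathbf a}).$$

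By (25), $\sum_ap_aO_a=\sigma^{1-s}$. Expand the $k$-th tensor power of this identity and keep only the words with frequencies $p$. They all have the same trace against $\Theta^s$, and their total probability is at least $1/v_k$. With Hölder's inequality,

$$\operatorname{Tr}\Theta^sO_{\mathbf a}\le v_k\operatorname{Tr}\Theta^s(\sigma^{\otimes k})^{1-s}\le v_k(\operatorname{Tr}\Theta)^s\le v_k^2 .$$

Thus $\operatorname{Tr}\Theta^{-s}Z_{\mathbf a}\ge v_k^{-2}$, and (26) proves (24).

The error in (24) is $O(\ln k)$, uniformly in $s,t$. Inserting it in (23) and letting $k\to\infty$ completes the proof of (ii).

## VIII. Supply through a noisy channel with shared entanglement

### A. Limitation

We follow the route taken in [7] for communication alone, using two known results.

1. For a completely positive map $\Xi$, define
$$\nu_\alpha(\Xi)=\sup_\phi\frac{\|(\mathrm{id}\otimes\Xi)(|\phi\rangle\langle\phi|)\|_\alpha}{\|\operatorname{Tr}_{\rm in}|\phi\rangle\langle\phi|\|_\alpha},$$
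where the partial trace is over the input of $\Xi$. This quantity is multiplicative under tensor products [22].
2. For positive operators $Z$ and $\varsigma$, with $Z$ supported within the support of $\varsigma$, the norm $\|\varsigma^{-u/2}Z\varsigma^{-u/2}\|_\alpha$ does not increase when the same partial trace is applied to both [23].

Let $\gamma_S$ be the Gibbs state of Bob's share. Apply (12) with $\Gamma=\gamma_S\otimes\gamma^{\otimes n}$ and $\Sigma=\gamma_S\otimes\sigma^{\otimes n}$. The norm there becomes

$$\left\|\gamma_S^{-u/2}(\mathrm{id}\otimes\Xi^{\otimes n})(\phi_m)\,\gamma_S^{-u/2}\right\|_\alpha,\qquad\Xi(\cdot)=\sigma^{-s/2}\gamma^{-t/2}\Lambda(\cdot)\gamma^{-t/2}\sigma^{-s/2}.$$

Here $\phi_m$ is the encoded state, whose marginal on Bob's side is $\gamma_S$.

By result 2, purifying $\phi_m$ on Bob's side, and replacing $\gamma_S$ by the enlarged marginal $\varsigma$, can only increase this norm. The pure operator that then enters $\mathrm{id}\otimes\Xi^{\otimes n}$ has marginal $\varsigma^{1-u}$, whose $\alpha$-norm is one. By result 1 the norm is at most $\nu_\alpha(\Xi)^n$.

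Writing $|\phi\rangle=(\mu^{(1-u)/2}\otimes1)\sum_i|ii\rangle$ identifies $\ln\nu_\alpha(\Xi)$ with the maximum over $\mu$ in (8). This proves the required lower bound on the exponent.

### B. Protocol

Let $d_{\rm in}$ be the input dimension and $v_k=(k+1)^{(d\,d_{\rm in})^2}$. Let $P_\lambda$ be an isotypic projector for the permutations of $k$ reference copies of the input. Its rank is $N_\lambda=m_\lambda d_\lambda$, where $m_\lambda$ is the multiplicity.

Bob's share is the range of $P_\lambda$, with zero Hamiltonian, and it is maximally entangled with Alice's inputs. After transmission he holds

$$\rho=(P_\lambda\otimes1)J^{\otimes k}(P_\lambda\otimes1)/N_\lambda .$$

As in dense coding, Alice can induce any Weyl operator on Bob's share. She can also permute the messengers. Let $G$ be the product of these two groups. The Weyl group is irreducible, so

$$\Theta_G=(1/N_\lambda)\otimes\Theta,\qquad\Gamma=(1/N_\lambda)\otimes\gamma^{\otimes k}.$$

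Let $G'$ permute references and messengers jointly. This defines a design for each $\lambda$.

Denote by $\Theta_{\rm in}$ and $\Theta'$ the operators (9) for the permutations of $k$ references and of $k$ reference–messenger pairs. Then $\Theta_{G'}$ is a restriction of $\Theta'$, so its trace is at most $v_k$, and

$$\mathbb E_\lambda\,e^{sX+tY}=N_\lambda^{u-1}\operatorname{Tr}\left[J_t^{\otimes k}\,\Theta'^{\,u}\,(P_\lambda\otimes\Theta^{-s})\right].$$

Take any input state $\mu$ and any state $\tau$ of one pair. Property 2 of Section IV A and operator monotonicity give

$$\sum_\lambda N_\lambda^{u-1}P_\lambda\ge\frac{\Theta_{\rm in}^{1-u}}{v_k}\ge\frac{(\mu^{1-u})^{\otimes k}}{v_k},\qquad J_t^{\otimes k}\Theta'^{\,u}\ge\left(J_t^{1/2}\tau^uJ_t^{1/2}\right)^{\otimes k}.$$

There are at most $v_k$ values of $\lambda$. With the positive operator $Z=\operatorname{Tr}_{\rm ref}[(\mu^{1-u}\otimes1)J_t^{1/2}\tau^uJ_t^{1/2}]$, it follows that

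$$\max_\lambda\mathbb E_\lambda\,e^{sX+tY}\ge v_k^{-2}\operatorname{Tr}\Theta^{-s}Z^{\otimes k}\ge v_k^{-3}\Big(\inf_\sigma\operatorname{Tr}\sigma^{-s}Z\Big)^k . \tag{27}$$

The last step uses the state $\Theta/\operatorname{Tr}\Theta$ and the reverse Hölder identity $\inf_\sigma\operatorname{Tr}\sigma^{-s}Z=(\operatorname{Tr}Z^{1/(1+s)})^{1+s}$, whose right side is multiplicative.

Finally, consider

$$\operatorname{Tr}\sigma^{-s}Z=\operatorname{Tr}\left[(\mu^{1-u}\otimes\sigma^{-s})J_t^{1/2}\tau^uJ_t^{1/2}\right].$$

It is convex in $\sigma$, because $z^{-s}$ is operator convex. It is jointly concave in $(\mu,\tau)$ by Lieb's theorem, which states that $\operatorname{Tr}O^\dagger A^{1-u}OB^u$ is jointly concave in positive $A,B$ [24].

The pairs $(\mu,\tau)$ form a compact convex set, so Sion's minimax theorem [24] exchanges their maximum with the infimum over $\sigma$. The maximum over $\tau$ produces the norm in (8). Eq. (27) thus yields

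$$\max_\lambda\ln\mathbb E_\lambda\,e^{sX+tY}\ge k\,\psi_{\rm ea}(s,t)-3\ln v_k .$$

Eq. (23), with $k\to\infty$, now proves (iii).

For a noiseless channel with $H=0$, one finds $\psi_{\rm ea}=2u\ln d$. The exponent is then $\max\{0,\ R-2\ln d,\ R+\omega-2\ln d\}$. At $d=2$ and $R=0$, its threshold is the yield $2k_BT\ln2$ per Bell pair found in [4].

## IX. Results and Conclusions

The relation of [4] between communication and work has been extended to arbitrary Hamiltonians and refined into laws for the probability of joint success. The following results have been obtained:

1. Near the boundary, the optimal success probability is the bivariate Gaussian probability (5). The trade-off acquires the nonlinear correction (22). A Gaussian law exists because the commutator of the two log-likelihood ratios cancels over each codeword.
2. Beyond the boundary, the exact decay exponent is given by (6) and (7). The bound (12) behind it holds for every single-shot code.
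3. For every quantum channel assisted by entanglement that is thermal on Bob's side, the exact exponent is given by the single-use expression (8).
4. Thermal operations, with no external phase reference, match the best Gibbs-preserving receivers in all three laws.

Our protocols use collective operations, and no claim is made about their complexity. The coefficient of the logarithmic term in (22) has not been determined. Neither has the exponent with which the failure probability vanishes inside the region (21), where the two classes of receivers already differ for work extraction alone [12].
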